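# Exact Enumeration and Classification of Subspace Fragments in Rydberg Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong interactions restrict a driven Rydberg chain to energy-conserving spin flips, which split each degenerate subspace into disconnected fragments. Here we solve this connectivity problem for any finite interaction range $R$ and any detuning, assuming only that the repulsive couplings have distinct subset sums. We obtain the exact number of fragments in every subspace of an open chain of any length. At the particle-hole symmetric detuning, the growth rate of the total number is the $R$-step Fibonacci constant. We then prove that the largest fragment is an exponentially small part of its subspace away from the spectral edges, with the nearest-neighbor Ising point as the only exception. Permanently frozen walls exist in all but one of the fragmented cases. The assumption on the couplings cannot be dropped: for equal nearest- and next-nearest-neighbor interactions at the symmetric detuning, one fragment fills almost all of each such subspace.

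*Introduction.—* Kinetic constraints can prevent an isolated quantum system from thermalizing even without disorder. They do so by dividing its symmetry sectors into many disconnected parts, a phenomenon known as Hilbert-space fragmentation [1–3]. Rydberg arrays generate such constraints naturally, and fragment-restricted dynamics has been observed in them [4]. Two quantities characterize the effect: the number of fragments and the relative weight of the largest one.

Both are well understood for the shortest-range constraints. Fragments of the PXP chain are labeled by frozen pairs of excitations [5], and those of the folded XXZ chain by irreducible strings [6–9]. For longer ranges, the evidence in polar lattice gases [10,11] and far-detuned Rydberg chains [12] is largely numerical. Recently, Geng, Zhang, and Yi [13] identified the detunings, called dynamical points, at which a Rydberg chain of arbitrary range admits resonant flips. They showed that strongly fragmented subspaces exist if at least one range acts as a blockade or an antiblockade. Their argument treats a bounded number of frozen bonds and gives a power-law bound in the length $L$. It does not cover the point where all ranges are of Ising type, and their fragment numbers come from numerical fits.

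In this work, we count the fragments exactly and determine when strong fragmentation occurs. The count rests on a simple observation: for generic couplings, the left neighborhood of a resonant atom determines its right neighborhood. This brings the flip rules within Adyan's theory of cycle-free semigroups [14], and allows an inclusion-exclusion argument of the kind used for monoid growth series [15]. The description of fragmentation as a word problem follows Ref. [16]. We also replace the sufficient condition of Ref. [13] by a necessary and sufficient one, with an exponential bound at non-extremal energy densities. Complete proofs are given in the Supplemental Material.

*Model and resonant flips.—* We consider the Hamiltonian of Ref. [13],

$$
\hat H=g\sum_i\hat X_i+V\hat Q,\qquad 
\hat Q=\sum_i\Big(\sum_{r=1}^{R}k_r\hat n_i\hat n_{i+r}-m\hat Z_i\Big), \tag{1}
$$

where $\hat Z_i=2\hat n_i-1$, all $k_r$ are positive, and $m$ is the dimensionless detuning. For $V/g\to\infty$, the dynamics in the eigenspace $\hat Q=q$ is generated by $\hat P_q\sum_i\hat X_i\hat P_q$, where $\hat P_q$ projects onto this $q$-subspace. Atom $i$ can then flip if and only if

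$$
\sum_{r=1}^{R}k_r(n_{i-r}+n_{i+r})=2m. \tag{2}
$$

A fragment is a maximal set of product states connected by such flips. We denote the dimension of the subspace by $D_q$, its number of fragments by $N^{(q)}_{\rm frag}$, and the dimension of its largest fragment by $D^{(q)}_{\max}$.

It is convenient to regard a product state as a binary word whose first and last $R$ letters are held fixed. The open chain corresponds to the words $0^Rn_1\cdots n_L0^R$. Every flip has the form $u0v\leftrightarrow u1v$, where $u$ and $v$ have length $R$. We call the pair $(u,v)$ resonant if it satisfies Eq. (2).

Unless stated otherwise, we assume that

$$
\sum_{r\in S}k_r\neq\sum_{r\in S'}k_r\quad\text{for all distinct }S,S'\subseteq\{1,\dots,R\}. \tag{3}
$$

Each $u$ then has at most one resonant partner $v$, and conversely. Condition (3) excludes only finitely many hyperplanes of couplings, and for $R=2$ it reads $k_1\ne k_2$. It holds whenever each coupling exceeds the sum of those of longer range, as for $k_r=r^{-6}$ with $R\le10$.

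A special role is played by the Ising point, $m=m_*\equiv\frac12\sum_rk_r$. There, Eqs. (2) and (3) require $n_{i-r}\neq n_{i+r}$ for every $r\le R$.

*Connectivity and the number of fragments.—* In a general constrained system, connecting two states may require a temporary change in a region where they agree. Under Eq. (3), such changes are never needed at the ends of the chain:

> *If two words in the same fragment share their first $p$ letters, they are connected by flips that leave those letters untouched. The same holds for the last $p$ letters.*

We call this the cancellation property. The same structure yields a group-valued conserved quantity that distinguishes all fragments (Sec. S1).

To count the fragments, we assign to a word $x$ the conserved energy

$$
E(x)=\sum_{j>R}x_j\Big(\sum_{r=1}^Rk_rx_{j-r}-2m\Big),
$$

so that $q=E+mL$ for the open chain. Let $u^a$ denote the last $R$ letters of $ua$, where $a\in\{0,1\}$. With a formal variable $y$, define two $2^R\times2^R$ matrices by their nonzero entries,

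$$
A_{u,u^a}=y^{E(ua)},\qquad M_{u,v}=y^{E(u0v)}\ \ \text{for resonant }(u,v).
$$

Our first main result is that, for every $L$, $R$, and $m$, the open chain satisfies

$$
\boxed{\ \sum_qN^{(q)}_{\rm frag}\,y^{\,q-mL}
=[t^{L+R}]\,\Big[\big(1-tA+t^{R+1}M\big)^{-1}\Big]_{0^R,\,0^R}\ } \tag{4}
$$

where $[t^n]$ extracts the coefficient of $t^n$. The other matrix elements give the counts for other fixed boundary states.

The total number of fragments grows as $\lambda^{L+o(L)}$, where $1/\lambda$ is the smallest positive zero of

$$
\chi(t)=\det\big(1-tA+t^{R+1}M\big)\big|_{y=1}. \tag{5}
$$

At the Ising point, $\lambda$ is the positive root of

$$
\lambda^R=\lambda^{R-1}+\dots+\lambda+1. \tag{6}
$$

For $R=2$, this recovers the golden ratio of the folded XXZ chain [6,8]. For $R=3$ and $4$, it gives $\lambda\approx1.839$ and $1.928$.

*Conditions for strong fragmentation.—* A large number of fragments does not by itself prevent one of them from dominating. To decide this question, we define a *wall* as a word containing $R$ consecutive atoms that never flip, whatever the initial state of the rest of the chain. The evolution factorizes across a wall, as it does across the frozen regions of dipole-conserving chains [1,2].

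Our second main result is that every open or periodic chain obeying Eq. (3) belongs to one of three classes.

(i) For $R=1$ and $m=m_*$, each subspace has at most two fragments.

(ii) For $R=2$ and $m=m_*$, fragmentation is exponentially strong, but no wall exists.

(iii) In all other cases, fragmentation is exponentially strong and walls exist.

The term "exponentially strong" has the following meaning. Let $\varepsilon_-$ and $\varepsilon_+$ be the limiting minimum and maximum of $q/L$. Fix a closed interval $I\subset(\varepsilon_-,\varepsilon_+)$, and call a subspace *interior* if $q/L\in I$. Suppose that $k_r$ and $m$ are rational, so that the subspaces are separated by finite gaps [13]. Then there is a constant $c>0$ such that, for large $L$, every interior subspace obeys

$$
\boxed{\ D^{(q)}_{\max}/D_q\le e^{-cL}.\ } \tag{7}
$$

At a dynamical point, it also obeys $D^{(q)}_{\max}\ge e^{cL}$. In class (iii), all but an exponentially small fraction of its product states contain extensively many walls.

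For arbitrary real parameters and any fixed finite $\beta$, these statements hold for all subspaces apart from a set with exponentially small weight in the Gibbs distribution $\propto e^{-\beta\hat Q}$. The spectral edges must be excluded, since the unfragmented PXP subspace lies at $\varepsilon_-$.

The walls have two different origins. For $m<m_*$, the block $1^{2R}$ is off resonance in every environment, and for $m>m_*$ the same is true of $0^{2R}$. At the Ising point no block has this property, because a suitable environment always makes its end atom resonant. For $R\ge3$, the middle of a block can nevertheless be protected by conserved parities. An example for $R=3$ is $000\,101\,000$, whose three central atoms never flip.

*Examples.—* We first take $R=2$ with $k_2/k_1\notin\{1/2,1,2\}$. Table I lists five of the nine dynamical points. The other four follow from the particle-hole transformation $m\to2m_*-m$.

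**Table I.** Determinant (5) and growth rate of the number of fragments for $R=2$.

| $m$ | resonant pairs $(u,v)$ | $\chi(t)$ | $\lambda$ |
|---|---|---|---|
| $0$ | $(00,00)$ | $1-2t+t^3-t^4-t^5$ | 1.942 |
| $k_2/2$ | $(00,01),(10,00)$ | $1-2t+2t^5-t^7$ | 1.856 |
| $k_2$ | $(10,01)$ | $1-2t+t^4-t^5$ | 1.933 |
| $k_1/2$ | $(00,10),(01,00)$ | $1-2t+2t^4-2t^5-t^7+t^8$ | 1.868 |
| $m_*$ | $(00,11),(01,01),(10,10),(11,00)$ | $(1+t^3)(1-2t+t^3)(1-2t^4-t^6)$ | 1.618 |

The subspaces studied numerically in Ref. [13] have $(k_1,k_2)=(1,1/3)$, $m\in\{1/6,1/3\}$, and $q/L\to1/6$. They are interior, since the state $100100\cdots$ has $q/L=m/3<1/6$ and the fully excited state has $q/L\ge1$. Equation (7) therefore proves their strong fragmentation, together with $N^{(q)}_{\rm frag}\ge e^{cL}$. Our lower bound also shows that the polynomial growth of $D^{(q)}_{\max}$ reported for $m=1/6$ must become exponential at larger $L$.

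As a second example, consider the Ising point in terms of the domain walls $d_i=n_i\oplus n_{i+1}$, where $\oplus$ is addition modulo 2. A flip is a hop $01\leftrightarrow10$ whose $R-1$ neighbors on the two sides are mirror images. These are exactly the hops that conserve $\sum_id_id_{i+r}$ for all $r\le R-1$. Thus $R=3$ describes the polar lattice gas of Ref. [10], restricted to hops that conserve its nearest- and next-nearest-neighbor bond numbers. This gas has $(1.839\ldots)^{L+o(L)}$ fragments and permanent walls.

Finally, we violate Eq. (3) by taking $R=2$ and $k_1=k_2=m=1$. For the open chain, every interior subspace then obeys

$$
D^{(q)}_{\max}/D_q\ge1-e^{-cL} \tag{8}
$$

at large $L$. This detuning can be written as $m=k_1+0$, with one antiblockade and one blockade range. The presence of such ranges therefore does not guarantee strong fragmentation of interior subspaces. Weak fragmentation at equal couplings was seen numerically in Ref. [12] for a different, number-conserving model.

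*Discussion.—* We have obtained the exact number of fragments, and a sharp criterion for strong fragmentation, in Rydberg chains of arbitrary finite range.

Class (iii) extends beyond Eq. (3). Away from the Ising point, the proof needs only repulsive couplings. At the Ising point with $R\ge3$, it suffices that $k_r>\sum_{s>r}k_s$ for $r=1,2,3$, which holds for van der Waals interactions truncated at any range. Together with Eq. (8), this settles all open chains with $R\le2$. For $R\ge3$, we leave open the Ising points that violate both this inequality and Eq. (3). All results concern the limit $V/g\to\infty$, and the lifetime of the walls at finite $V/g$ is a separate question.

---

# Supplemental Material

The five sections below prove the cancellation property, the counting formula, the statements about walls, the exponential bounds, and the weak fragmentation at equal couplings.

## S1. Cancellation property and conserved label

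### I. Removal of repeated flips

We use induction on the length of the words, in the manner of Garside's proof for positive braids [17]. Words of length at most $2R$ admit no flips, so the property is trivial for them. Assume that it holds for words shorter than the two connected words under consideration.

Choose a connecting path with the fewest flips at position $R+1$. We claim that it has at most one.

Suppose otherwise, and consider two consecutive flips at this position. The first $R$ letters $u$ never change. By Eq. (3), both flips therefore see the same right neighborhood $v$. Between them, the path leads from a word $uavz$ to a word $uavz'$ without flipping the letter $a$.

No flip in this part of the path depends on the first letter of $u$. Deleting that letter gives a path between shorter words. By the induction hypothesis, this path can be replaced by one that flips only letters of $z$.

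Every letter of $z$ is more than $R$ sites away from $a$. The same flips therefore also lead from $u\bar avz$ to $u\bar avz'$, where $\bar a=1-a$. Both flips at position $R+1$ can thus be omitted, contradicting the choice of path.

Now let the two words share their first $p$ letters. For $p\le R$ there is nothing to prove. For $p>R$, position $R+1$ flips an even number of times, and hence not at all. Deleting the first letter and applying the induction hypothesis completes the proof. The statement for the last $p$ letters follows by reflection.

### II. A complete conserved label

We use Adyan's embedding theorem [14]. Consider a finite semigroup presentation whose relations equate nonempty words. Its left (right) graph has the generators as vertices, and one edge for each relation, joining the first (last) letters of its two sides. If neither graph has a cycle, the semigroup embeds in the group with the same presentation.

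Take one generator for each binary word of length $R+1$. Let $\Gamma(x)$ be the ordered product of the generators given by the successive length-$(R+1)$ windows of $x$. Impose the relation $\Gamma(u0v)=\Gamma(u1v)$ for each resonant pair. Applying a relation to $\Gamma(x)$ is exactly an allowed flip of $x$.

The left graph has edges $\{u0,u1\}$, and the right graph has edges $\{0v,1v\}$. By Eq. (3), each vertex lies on at most one edge, so there are no cycles. Hence two words of length greater than $R$ lie in the same fragment if and only if their labels $\Gamma$ agree in the group.

## S2. Number of fragments

### I. Exact recursion

Let $F_\ell(u,w)$ be the sum of $y^E$ over the fragments of words of length $R+\ell$ that begin with $u$ and end with $w$. Thus $F_0$ is the identity matrix, and we set $F_\ell=0$ for $\ell<0$. The energy is additive when words overlap in $R$ letters:

$$
E(xvz)=E(xv)+E(vz),\qquad |v|=R.
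$$

Let $\ell\ge1$, and consider the fragments containing a word that begins with $ua$. By cancellation, two such words are connected if and only if they are connected after their first letter is deleted. These fragments therefore contribute $y^{E(ua)}F_{\ell-1}(u^a,w)$.

Summing over $a$ counts a fragment twice exactly when position $R+1$ flips somewhere within it. This happens if and only if the fragment contains a word $u0vz$, with $v$ the resonant partner of $u$. By cancellation, $u0vz$ and $u0vz'$ are connected if and only if $vz$ and $vz'$ are. The doubly counted fragments thus contribute $y^{E(u0v)}F_{\ell-R-1}(v,w)$.

Subtracting them gives

$$
F_\ell=AF_{\ell-1}-MF_{\ell-R-1},\qquad
\sum_{\ell\ge0}F_\ell t^\ell=\big(1-tA+t^{R+1}M\big)^{-1}. \tag{S1}
$$

The open chain has $\ell=L+R$ and $u=w=0^R$, which proves Eq. (4).

As an illustration, take $R=1$, $m=0$, $L=3$, and $y=1$. Then $F_4=A^4-A^2M-AMA-MA^2+M^2$, whose $(0,0)$ entry is $8-2-1-2+1=4$. The four fragments are the PXP subspace and the frozen states $110$, $011$, and $111$.

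### II. Growth rate

Set $y=1$ and $T_\ell=\sum_{u,w}F_\ell(u,w)$. The fragment of a word is determined by the fragments of a prefix and a suffix that overlap in $R$ letters. Hence $T_{\ell+\ell'}\le T_\ell T_{\ell'}$, and the limit $\lambda=\lim T_\ell^{1/\ell}$ exists.

For words $x$ with prescribed first and last $R$ letters, cancellation shows that $x\mapsto uxw$ maps distinct fragments to distinct fragments. It follows that

$$
4^{-R}T_\ell\le F_{\ell+2R}(u,w)\le T_{\ell+2R},
$$

so every matrix element grows at the rate $\lambda$.

The series (S1) converges for $|t|<1/\lambda$, so $\chi$ has no zero there. Its coefficients are nonnegative, so by Pringsheim's theorem it is singular at $t=1/\lambda$. Therefore $\chi(1/\lambda)=0$.

At the Ising point, every row of $A$ sums to 2 and every row of $M$ sums to 1. Consequently,

$$
\sum_{\ell,w}F_\ell(u,w)\,t^\ell=\frac1{1-2t+t^{R+1}}=\frac1{(1-t)(1-t-\dots-t^R)},
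$$

which proves Eq. (6).

## S3. Existence of walls

### I. Away from the Ising point

Consider a block of $2R$ equal letters. For each site $i$ in the block and each $r\le R$, at least one of the sites $i\pm r$ also lies in the block.

The left side of Eq. (2) is thus at least $2m_*$ throughout $1^{2R}$, and at most $2m_*$ throughout $0^{2R}$. The first block is frozen if $m<m_*$, and the second if $m>m_*$. This argument does not use Eq. (3).

### II. At the Ising point

Equation (2) now reads $\sum_rk_r(n_{i-r}+n_{i+r}-1)=0$, where each bracket is $0$ or $\pm1$. Under Eq. (3), all brackets vanish. If instead $k_r>\sum_{s>r}k_s$ for $r=1,2,3$, the first three vanish, which is all that we use for $R\ge3$.

For $R=1$, the flips are unconstrained hops of domain walls, and $q$ fixes their number. All arrangements of a given number are connected, and each corresponds to at most two product states. This proves (i).

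For $R\ge2$, define $e_i=n_{i-1}\oplus n_{i+1}$. A flip at site $i$ changes $e_{i-1}$ and $e_{i+1}$. The constraints for $r=1$, $r=2$, and (if present) $r=3$ become

$$
e_i=1,\qquad e_{i-1}\neq e_{i+1},\qquad e_{i-2}=e_{i+2}. \tag{S2}
$$

Every flip is therefore a move $011\leftrightarrow110$ of the word $e$. Call the run of ones between two successive zeros a *gap*, allowing it to be empty. A move preserves the order of the zeros and transfers a pair of ones across one of them. The parity of every gap is thus conserved. This is the invariant of diffusing dimers [6].

For $R\ge3$, let $W$ be an atomic word whose $e$-word is $01\,0^R\,10$. The two gaps next to the central $R$ zeros remain odd forever.

Suppose that one of the central zeros is eventually displaced, and consider the first move that does so. Only the outermost two have neighboring ones. By reflection, we may assume that the leftmost moves to the left, through $e_{i-1}e_ie_{i+1}=110$. The next central zero gives $e_{i+2}=0$, so Eq. (S2) requires $e_{i-2}=0$. The adjacent gap would then have length two, contradicting its odd parity.

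Hence $e_i=0$ at the $R$ central sites at all times. By the first condition in Eq. (S2), these atoms never flip, so $W$ is a wall.

For $R=2$, every move $011\leftrightarrow110$ is allowed. Extend any word $n_1\cdots n_\ell$ so that its $e$-word becomes $00\,e_2\cdots e_{\ell-1}\,1^{2s}$, with $2s\ge\ell$. This is possible because each added atom sets one more letter of $e$.

Now carry the $s$ added pairs to the left end. The two leading zeros, initially at sites 0 and 1, each advance by $2s$ sites. In doing so they flip the atoms $1,3,\dots,2s-1$ and $2,4,\dots,2s$, respectively. Every atom of the original word flips, so no wall exists. This is the known transport mechanism of the folded XXZ chain [7].

## S4. Exponentially strong fragmentation

Let $\mu_\beta\propto e^{-\beta q}$ be the Gibbs distribution on the product states of an open or periodic chain, with $|\beta|\le\beta_0$. It is uniform on each subspace. A fragment $K$ of the $q$-subspace therefore satisfies

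$$
|K|/D_q=\mu_\beta(K)/\mu_\beta(q), \tag{S3}
$$

where $\mu_\beta(q)$ is the total weight of the subspace.

One spin flip changes $q$ by at most $\kappa=2\sum_rk_r+2|m|$. Conditioned on any information about the other sites, a block of $\ell$ atoms thus shows any prescribed word with probability at least

$$
\eta_\ell=\big(2e^{\beta_0\kappa}\big)^{-\ell}. \tag{S4}
$$

### I. Weight of a fragment

In class (iii), divide the chain into blocks of length $\ell=|W|$, where $W$ is a wall. A fragment cannot show both $W$ and its complement on the same block, since $W$ contains frozen atoms. It therefore excludes at least one word on every block. Revealing the blocks one at a time gives $\mu_\beta(K)\le(1-\eta_\ell)^{\lfloor L/\ell\rfloor}$.

In class (ii), reveal the first two atoms and then successive blocks of three. Given the earlier atoms, a block corresponds one-to-one to the next three letters of $e$. The continuations $000$ and $010$ assign different parities to the same gap. In an open chain, a fragment must therefore exclude at least one of them.

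On a ring, the parity sequence is conserved up to rotation. We split $K$ into at most $L$ parts according to this rotation and apply the same argument to each part. This gives $\mu_\beta(K)\le L(1-\eta_3)^{\lfloor(L-2)/3\rfloor}$.

In both classes, there is thus a constant $c_1>0$ such that, for large $L$ and every fragment,

$$
\mu_\beta(K)\le e^{-c_1L}. \tag{S5}
$$

We also need a bound on how often a fixed word of length $\ell$ occurs. By Eq. (S4), the number of blocks showing it stochastically dominates a binomial variable with $\lfloor L/\ell\rfloor$ trials and success probability $\eta_\ell$. The Chernoff bound gives a constant $c_2>0$ with

$$
\mu_\beta\Big(\text{fewer than }\tfrac12\eta_\ell\lfloor L/\ell\rfloor\text{ blocks show the word}\Big)\le e^{-c_2L}. \tag{S6}
$$

### II. Weight of a subspace

Let the parameters be rational. We show that $\beta_0$ can be chosen so that, for large $L$, every interior subspace has some $|\beta|\le\beta_0$ with

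$$
\mu_\beta(q)\ge e^{-O(L^{2/3})}, \tag{S7}
$$

uniformly for $q/L\in I$.

The numbers $2m,k_1,\dots,k_R$ generate an additive group $\gamma\mathbb Z$, with $\gamma>0$, which contains every value of $E=q-mL$. An isolated excitation has energy $-2m$, and an isolated pair at distance $r$ has energy $k_r-4m$. As in the gap calculation of Ref. [13], $\gamma$ is an integer combination of these energies.

Collect the clusters with positive coefficients in a word $Y'$ and those with negative coefficients in a word $Y$, separating the clusters by $0^R$. After padding with zeros, the two words have equal length, begin and end with $0^R$, and satisfy $E(Y')-E(Y)=\gamma$.

Fill the beginning of the chain with $J=\lceil L^{2/3}\rceil$ blocks, each equal to $Y$ or $Y'$. Their total energy can be any of the values $JE(Y)+j\gamma$ with $0\le j\le J$. For either boundary condition, the remaining $L'$ atoms form an open chain that does not interact with these blocks.

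Choose $\beta$ so that the mean energy of this remainder equals

$$
E_0=q-mL-JE(Y)-J\gamma/2.
$$

To see that this is possible, note that the entropy is at most $L'\ln2$. At $\beta=\beta_0$ and $\beta=-\beta_0$, the mean energy therefore lies within $L'\ln2/\beta_0$ of its minimum and maximum, respectively. Since $I$ is separated from $\varepsilon_\pm$, continuity gives the required $\beta$ once $\beta_0$ is a sufficiently large constant.

The $R$th power of the transfer matrix is strictly positive. Correlations therefore decay exponentially, and the energy variance is $O(L)$, uniformly for $|\beta|\le\beta_0$. By Chebyshev's inequality, the remainder has $|E-E_0|\le J\gamma/2$ with probability at least $1/2$ at large $L$.

Each such energy is completed to exactly $q-mL$ by a suitable filling of the blocks. Every filling has probability at least $\eta_{J|Y|}$, and conditioned on it the remainder has the open-chain Gibbs distribution. Hence $\mu_\beta(q)\ge\eta_{J|Y|}/2$, which is Eq. (S7).

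### III. Bounds on the largest fragment

Equations (S3), (S5), and (S7) prove Eq. (7).

Dividing Eq. (S6) by Eq. (S7) shows that any fixed word occupies extensively many blocks in all but an exponentially small fraction of the subspace. Choosing the word to be $W$ gives the stated density of walls. At a dynamical point, choose instead a word $u0v$ with $(u,v)$ resonant. The central atoms of these blocks flip independently, so $D^{(q)}_{\max}\ge e^{cL}$ for a sufficiently small $c>0$.

For arbitrary real parameters, $q$ is determined by $\sum_in_i$ and the $R$ sums $\sum_in_in_{i+r}$. It therefore takes at most $(L+1)^{R+1}$ values. Fix $\beta$ and a number $0<\delta<\min(c_1,c_2)$. The subspaces with $\mu_\beta(q)<e^{-\delta L}$ have total weight at most $(L+1)^{R+1}e^{-\delta L}$. For all others, the preceding argument applies with $e^{-\delta L}$ in place of Eq. (S7).

## S5. Weak fragmentation at equal couplings

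Consider the open chain with $R=2$ and $k_1=k_2=m=1$. An atom flips when exactly two of its four neighbors are excited. The word $e_0\cdots e_{L+1}$, where $e_i=d_{i-1}\oplus d_i$, contains an even number $2j$ of ones, because $d_{-1}=d_{L+1}=0$.

Give a zero of $e$ the type $\mathsf a$ if $d_{i-1}=d_i=0$, and the type $\mathsf b$ if $d_{i-1}=d_i=1$. Let $\sigma$ be the sequence of types, $N_{\mathsf b}$ its number of letters $\mathsf b$, and $\rho(\sigma)$ its number of runs of $\mathsf b$. Since $\sum_id_i=N_{\mathsf b}+j$, we have

$$
q=L-\tfrac12\sum_id_i-\tfrac12\sum_ie_i=L-\tfrac12(N_{\mathsf b}+3j). \tag{S8}
$$

We count the runs of ones at the two ends of $e$ as gaps as well. A gap is odd exactly when it borders a run of $\mathsf b$. After one letter is removed from each odd gap, there remain $f=j-\rho(\sigma)\ge0$ pairs of ones. The moves $011\leftrightarrow110$ distribute these pairs freely, so all states with the same label $(\sigma,j)$ are connected.

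Equal couplings allow one further move, which reads $1111\leftrightarrow1001$ in the variables $d$. Its effect on the labels is

$$
(\sigma_1\,\mathsf{bbb}\,\sigma_2,\ j-1)\ \longleftrightarrow\ (\sigma_1\,\mathsf a\,\sigma_2,\ j). \tag{S9}
$$

This connection exists whenever the left label has $f\ge0$. Indeed, its pairs can be placed in an end gap, so that the three zeros are adjacent.

Now start from a label with $f\ge1$, and take a maximal run $\mathsf b^h$ preceded by $\mathsf a$. Two applications of Eq. (S9) give

$$
(\sigma_1\,\mathsf a\mathsf b^h\,\sigma_2,\ j)\to(\sigma_1\,\mathsf b^{h+3}\,\sigma_2,\ j-1)\to(\sigma_1\,\mathsf b^h\mathsf a\,\sigma_2,\ j).
$$

Neither step increases $\rho$. The middle label therefore has $f\ge0$, so both steps are allowed, and the last label again has $f\ge1$.

Repeating this procedure moves every $\mathsf b$ to the left of every $\mathsf a$. We then replace the last three letters $\mathsf b$ by $\mathsf a$ until $N_{\mathsf b}\le2$. Equation (S8) now fixes $N_{\mathsf b}$ and $j$, and the length fixes the number of letters $\mathsf a$. The final label depends only on $q$ and $L$. All states of a subspace with $f\ge1$ thus lie in one fragment.

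A state containing the atomic word $0011$ has two adjacent ones in $e$, and hence $f\ge1$. The derivations of Eqs. (S6) and (S7) do not use Eq. (3). They show that all but an exponentially small fraction of each interior subspace contains this word, which proves Eq. (8).
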